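\documentclass[12pt]{article}

\usepackage{amssymb, amsmath}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ring}{{\cal R}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}

\begin{document}

\title{The Laurent property for arbitrary rational maps of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Speyer and Hone determined which recurrences $x_{n+1}x_{n-1}=f(x_n)$ have the Laurent property. Here the property is characterized for all dominant rational maps of the plane: it holds if and only if the map preserves a finitely generated algebra of Laurent polynomials containing the coordinates. It follows that the property is decidable in two dimensions, and that the algebraic entropy of such a map is the logarithm of an integer or a quadratic integer. In the birational case, singularities are confined exactly when the map is an automorphism of an affine surface containing the torus. All invertible second order recurrences with the Laurent property are found explicitly, along with large non-invertible classes. The characterization fails in three dimensions. \textbf{MSC numbers: 11B37, 14R10, 37P50, 39A36}
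\end{abstract}

Much of what is known about a discrete dynamical system defined by rational functions comes from the cancellations that occur when it is iterated. The singularity confinement test \cite{grp} detects such cancellations locally, while algebraic entropy \cite{hv} measures their effect on the growth of degrees. Their most striking form is the \textit{Laurent property}, where every iterate is a Laurent polynomial in the initial data. This accounts for the integrality of the Somos sequences \cite{gale}, and it is a basic feature of cluster algebras \cite{fz}.

Many sufficient conditions for the Laurent property are available. They include the Caterpillar Lemma \cite{fz}, mutation periodicity of quivers \cite{fm} or of seeds in Laurent phenomenon algebras \cite{lp}, and coprimality criteria going back to Hickerson (see \cite{hhkq}). Necessary and sufficient conditions are much scarcer. For the recurrence
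\beq\label{prods}
x_{n+1}\,x_{n-1}=x_n^M\,F(x_n),\qquad F(0)\neq 0,
\eeq
with $F$ a non-constant polynomial, Speyer settled the case $M=0$ (see \cite{musiker}), and Hone \cite{hone} treated all $M\geq 0$ and compared the answer with singularity confinement. When $M\leq 1$ the polynomial $F$ must be reciprocal and singularities are confined. When $M\geq 2$ any $F$ is allowed and they are not confined. Alman, Cuenca and Huang \cite{ach} later classified the period one seeds of orders two and three, but they point out that periodicity of a seed is not necessary for the Laurent property. To our knowledge, no characterization has been given for general maps of the plane.

The two kinds of behaviour in (\ref{prods}) have something in common. A reciprocal $F$ with $M=0$ gives an automorphism of an affine surface, as is familiar for cluster algebras of rank two \cite{bfz}. For $M\geq 2$, Hone's proof uses the ratio $\rho=x_1/x_0$, and in the coordinates $(x_0,\rho)$ the map is polynomial. In both cases, finitely many polynomial identities imply infinitely many cancellations. We will show that this is the only way in which the Laurent property can arise in two dimensions. The iterates themselves do not in general supply the identities: already for $x_{n+1}x_{n-1}=x_n^2$ they are $x_n=x_0\rho^n$, and the algebra that they generate is not finitely generated.

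Let $k$ be an algebraically closed field of characteristic zero, which may contain indeterminate parameters. Let $\ring=k[x^{\pm1},y^{\pm1}]$ be the ring of regular functions on the torus $T$. For a dominant rational map $\phi$ of the plane write
$$
\si g=g\circ\phi,\qquad x_n=\si^n x,\qquad y_n=\si^n y .
$$
The Laurent property means that $x_n,y_n\in\ring$ for all $n\geq0$. A birational $\phi$ is said to have \textit{confined singularities} if every irreducible curve in $T$ is carried birationally to a curve in $T$ by some $\phi^n$ with $n\geq1$. Our main result is as follows.

\medskip
\noindent\textbf{Theorem 1} {\it A dominant rational map $\phi$ of the plane has the Laurent property if and only if there are finitely many Laurent polynomials $g_1=x$, $g_2=y$, $g_3,\ldots,g_r$ and polynomials $P_1,\ldots,P_r$ such that
\beq\label{cert}
g_i\circ\phi=P_i(g_1,\ldots,g_r),\qquad i=1,\ldots,r.
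\eeq
Equivalently, $\phi$ is a regular endomorphism of a normal affine surface $X$ on which $x,y$ are regular, with $T$ as the open subset $xy\neq0$. Moreover:

\noindent (a) for maps with algebraic coefficients, the Laurent property is decidable;

\noindent (b) the algebraic entropy of a map with the Laurent property is $\log\lambda$, where $\lambda$ is an algebraic integer of degree at most two;

\noindent (c) a birational map with the Laurent property has confined singularities if and only if $X$ can be chosen so that $\phi$ is an automorphism of $X$.}
\medskip

For recurrences
\beq\label{rec}
x_{n+1}=R(x_{n-1},x_n),
\eeq
where $\phi(x,y)=(y,R(x,y))$, one can be more explicit. The Laurent property requires $R\in\ring$, and it is obvious if $R$ is a polynomial or a Laurent monomial.

\medskip
\noindent\textbf{Theorem 2} {\it Let $R\in\ring$ depend on $x$ and be neither a polynomial nor a monomial. Then (\ref{rec}) has the Laurent property in each of the following cases:

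\noindent (i) $R=y^MF(y)/x$, where $M\in\{0,1\}$, $F$ is a polynomial of degree $D$ with $F(0)\neq0$, and $y^DF(F(0)^{M+1}/y)$ is a constant multiple of $F(y)$;

\noindent (ii) for some polynomials $g$, $G$ and some integer $b\geq1$,
$$
R=g(y)+y^b\,G\!\left(x,\frac{y-g(x)}{x^b}\right);
$$

\noindent (iii) there is a real $\zeta>0$ such that $j\geq\zeta$ and $i+j\zeta\geq\zeta^2$ for every monomial $x^iy^j$ of $R$.

Conversely, the Laurent property implies one of (i)--(iii) if $R$ does not vanish on $y=0$, or if no monomial of $R$ is independent of $x$, or if $k=\C$ and $R$ has positive coefficients, or if $\phi$ is birational. In the birational case, the Laurent property holds if and only if either (i) holds or
\beq\label{new}
x_{n+1}=g(x_n)+\frac{x_n\,(x_n-g(0))\,p(x_n)}{x_{n-1}}
\eeq
for polynomials $g$ and $p$, and singularities are confined only in case (i).}
\medskip

Case (i) is the family of Speyer and Hone, before rescaling, and Hone's case $M\geq2$ is (\ref{new}) with $g=0$. For the recurrences not covered by the converse in Theorem 2 we have no closed list, although Theorem 1 applies to them.

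The identities (\ref{cert}) say that the algebra $B=k[g_1,\ldots,g_r]$ satisfies
\beq\label{inv}
k[x,y]\subset B\subset\ring,\qquad \si B\subset B,
\eeq
and this clearly implies the Laurent property. The integral closure of $B$ is again finitely generated and satisfies (\ref{inv}), and its spectrum is the surface $X$. So to prove the first part of Theorem 1 we assume the Laurent property and construct a finitely generated $B$ satisfying (\ref{inv}).

By a \textit{valuation} we mean a real valuation of $k(x,y)$, trivial on $k$, which either is divisorial (a positive multiple of the order of vanishing along a curve on some birational model) or has value group of rational rank two. We write $v\sim v'$ for proportional valuations. The action $\phi v=v\circ\si$ preserves each of the two types, because $k(x,y)$ is a finite extension of its image under $\si$.

Call $v$ \textit{admissible} if $v(x_n)\geq0$ and $v(y_n)\geq0$ for all $n\geq0$; then $\phi v$ is admissible too. Call $v$ \textit{interior} if $v(x)=v(y)=0$. Interior valuations are non-negative on $\ring$, so they are admissible. An example is the order of vanishing $v_Q$ along an irreducible $Q\in\ring$. Setting $s=xy$ and $s_n=x_ny_n$, an admissible valuation is either interior or has $v(s)>0$.

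For a finite set $W$ of divisorial valuations, put
$$
B_W=\{g\in\ring : w(g)\geq0 \mbox{ for all } w\in W\}.
$$
We use Zariski's theorem \cite{zar} (see also \cite{schroer}): on a normal projective surface, the rational functions whose poles lie in a given curve form a finitely generated algebra. After blowing up points outside $T$, every non-interior member of $W$ becomes a boundary curve of a smooth compactification of $T$. Then $B_W$ consists of the functions with poles only on the remaining boundary curves, so it is finitely generated.

Say that $W$ \textit{controls} $v$ if $v$ is non-negative on $B_W$. This relation is transitive, and every $W$ controls every interior valuation. Our task is to find a finite set $W$ of admissible divisorial valuations such that
\beq\label{goal}
v_Q\in W \mbox{ for each irreducible factor } Q \mbox{ of } s_1,\quad\mbox{and } W \mbox{ controls } \phi W.
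\eeq
Indeed, $x,y\in B_W$ by admissibility. If $g\in B_W$, then $w(\si g)=(\phi w)(g)\geq0$ for all $w\in W$. The only possible poles of $\si g$ in $T$ lie on $s_1=0$, and these are excluded because $v_Q\in W$. Hence $\si g\in B_W$, and $B_W$ satisfies (\ref{inv}).

Since $\ring=k[s^{\pm1},y^{\pm1}]$, valuations with $v(s)=1$ can be described by discs in the usual way (cf.\ \cite{fj}). Let $K$ be the algebraic closure of $k(s)$ in the field of Puiseux series, with order function $\nu$, where $\nu(s)=1$. For $\ga\in K$ and $\be\in\R$, let $v_{\ga,\be}$ be the extension of $\nu$ to $K(y)$ with
$$
v_{\ga,\be}(y-c)=\min\{\be,\nu(\ga-c)\},\qquad c\in K.
$$
It depends only on the disc $D(\ga,\be)=\{c:\nu(\ga-c)\geq\be\}$ and on $\be$. Its restriction to $k(x,y)$ is divisorial if and only if $\be\in\Q$. Every valuation with $v(s)=1$ arises in this way. To see this, extend $v$ to $K(y)$ and take $\ga$ that maximizes $v(y-\ga)$. The maximum exists, since otherwise $K(y)$ would have the same value group $\Q$ and residue field $k$ as $K$.

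Factorizing $g\in\ring$ as $g_0(s)\,y^l\prod_i(y-c_i)$ with $c_i\in K^*$ gives
\beq\label{prod}
v_{\ga,\be}(g)=\nu(g_0)+l\min\{\be,\nu(\ga)\}+\sum_i\min\{\be,\nu(\ga-c_i)\}.
\eeq
As a function of $\be$, this is continuous and piecewise affine, with rational coefficients and break points. It is non-decreasing for $\be\geq\nu(\ga)$, and it is concave when $\ga=0$.

Given $v$ with $v(s)>0$, call a rational function $g$ \textit{flat} at $v$ if $v(g^es^f-C)>0$ for some integers $e\geq1$, $f$ and some $C\in k^*$. Flat functions form a multiplicative group, and $g$ is flat whenever a positive power of it is. This gives the following rule:
\beq\label{pull}
\begin{array}{c}
\mbox{if } v(s_n)>0,\ s_n \mbox{ is flat at } v, \mbox{ and } g \mbox{ is flat at } \phi^nv,\\
\mbox{then } \si^ng \mbox{ is flat at } v.
\end{array}
\eeq
A non-zero $g\in k[s^{\pm1},y]$ is flat at $v_{\ga,\be}$ if and only if it has no root in $D(\ga,\be)$. Indeed, each factor $y-c$ with $c$ outside the disc is flat. If there are $j\geq1$ roots inside, then either $\be$ is irrational and so is $v_{\ga,\be}(g)$, or $\be$ is rational and the leading coefficient of $g$ is a polynomial of degree $j$ in $(y-\ga)/s^\be$. The same criterion holds for $g\in\ring$ when $0\notin D(\ga,\be)$.

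Let $J=\partial(s_1,y_1)/\partial(s,y)$, a non-zero element of $\ring$, and choose $l$ such that $J^+=(sy)^lJ$ lies in $k[s,y]$. Fix $N\geq1$ so large that
$$
H=y^Ns_1J^+\in y\,k[s^{\pm1},y],
$$
and let $d$ be the degree of $H$ in $y$. In the product $H_n=\si^nH=y_n^N\,s_{n+1}\,\si^nJ^+$, every factor belongs to $\ring$. Call $v$ \textit{special} if $v(s)>0$ and $H$ is not flat at $v$. Equivalently, $v\sim v_{c,\be}$ for one of the finitely many roots $c$ of $H$, among which is $c=0$.

The heart of the proof is that an orbit which never meets the special valuations can be thickened to one that does.

\medskip
\noindent\textbf{Lemma 1} {\it Let $v=v_{\ga,\be}$ be admissible, and suppose that no $\phi^nv$ with $n\geq0$ is interior or special. Then there is a rational $b$ with $\nu(\ga)\leq b<\be$ such that $v_{\ga,b}$ is admissible and $\phi^nv_{\ga,b}$ is special for some $n\geq 0$.}
\medskip

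To prove this, note that $v(s_n)>0$ for all $n$, and that $0\notin D(\ga,\be)$ since $v$ is not special. If $s_n$ is flat at $v$, then so is $H_n$ by (\ref{pull}). Then $H_n$ has no root in $D(\ga,\be)$, so its factor $s_{n+1}$ has none and is flat. By induction, no $H_n$ has a root in $D(\ga,\be)$. Let $b_n$ be the largest value of $\nu(\ga-c)$, where $c$ is either $0$ or a root of $H_0H_1\cdots H_n$. These are rational numbers with
$$
\nu(\ga)\leq b_0\leq b_1\leq\cdots<\be .
$$
Choose $m$ with $\ga\in k((s^{1/m}))$. We claim that
\beq\label{disc}
b_n>b_{n-1}\quad\Longrightarrow\quad m\,d!\,b_n\in\Z .
\eeq

Suppose that $b_n>b_{n-1}$, and put $u=v_{\ga,b_n}$. The disc $D(\ga,b_n)$ contains neither $0$ nor a root of $H_0\cdots H_{n-1}$. Therefore $y_j$, $s_{j+1}$ and $\si^jJ^+$ are flat at $u$ for $j<n$. Hence so is the Jacobian
$$
J_n=\frac{\partial(s_n,y_n)}{\partial(s,y)}=\prod_{j<n}\si^jJ .
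$$
Also $a:=u(s_n)=v(s_n)>0$ by (\ref{prod}).

Substitute $y=\ga+s^{b_n}\tau$, and write $o(1)$ for terms on which $u$ is positive. Each element of $K(\tau)$ has the form $g=s^q(\bar g(\tau)+o(1))$ with $\bar g\in k(\tau)$, and for flat functions $\bar g$ is a non-zero constant. In the coordinates $(s,\tau)$, the derivations $s\partial_s$ and $\partial_\tau$ do not decrease $u$. Since $s_n=Cs^a(1+o(1))$, the bracket $\{f,g\}=f_sg_\tau-f_\tau g_s$ satisfies
$$
\{s_n,g\}=aC\,s^{a+q-1}\,(\bar g'(\tau)+o(1)).
$$
Now $\{s_n,y_n\}=s^{b_n}J_n$ is flat. So the derivation $\partial=\{s_n,\cdot\}/\{s_n,y_n\}$ acts by
$$
\partial g=C's^{q+\kappa}\,(\bar g'(\tau)+o(1)),
$$
where $C'\neq0$ and $\kappa$ do not depend on $g$. But $\partial s_n=0$ and $\partial y_n=1$, while $H_n$ is a polynomial of degree $d$ in $y_n$ over $k[s_n^{\pm1}]$. Thus $\partial^{d+1}H_n=0$, which shows that the leading coefficient $\bar H_n(\tau)$ is a polynomial of degree at most $d$.

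By the definition of $b_n$, some root $c$ of $H_n$ has $\nu(\ga-c)=b_n$, and none has $\nu(\ga-c)>b_n$. So $\bar H_n(0)\neq0$, and the degree $j$ of $\bar H_n$ satisfies $1\leq j\leq d$. Multiply $H_n$ by a power of the flat function $y$ to make it a polynomial, and expand the result as $\sum_i e_i\,(y-\ga)^i$ with $e_i\in k((s^{1/m}))$. The terms $i=0$ and $i=j$ both contribute to the leading coefficient, so $\nu(e_0)=\nu(e_j)+jb_n$. This proves (\ref{disc}).

It follows that $b_n$ is eventually equal to a constant $b<\be$. For $j\geq1$ the functions $x_j$, $y_j$ divide $H_{j-1}$, so none of them has a root with $\nu(\ga-c)>b$. By (\ref{prod}), $v_{\ga,b}$ and $v$ agree on all $x_j$, $y_j$ with $j\geq0$, so $v_{\ga,b}$ is admissible. Take the least $n$ with $b_n=b$. If $n=0$, then $v_{\ga,b}$ is special. If $n\geq1$, then $s_n$ is flat at $v_{\ga,b}$ and $H_n$ is not, so $\phi^nv_{\ga,b}$ is special by (\ref{pull}). Lemma 1 is proved.

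\medskip
The admissible special valuations fill out finitely many intervals. Let $I_0$ be the set of $\be$ for which $v_{0,\be}$ is admissible. For each non-zero root $c$ of $H$, let $I_c$ be the set of $\be\geq\nu(c)$ for which $v_{c,\be}$ is admissible. Since $v_{c,\be}=v_{0,\be}$ for $\be\leq\nu(c)$, every admissible special valuation is proportional to some $v_{c,\be}$ with $\be\in I_c$.

By (\ref{prod}), $I_0$ is empty or a closed subinterval of $[0,1]$, and each other $I_c$ is empty or a half-line $[\be_c,\infty)$. Also by (\ref{prod}), for rational $\al_1,\al_2\in I_c$,
\beq\label{ctrl}
\{v_{c,\al_1},v_{c,\al_2}\}\mbox{ controls } v_{c,\be}\quad\mbox{if } \al_1\leq\be\leq\al_2,
\eeq
and when $c\neq0$ the valuation $v_{c,\al_1}$ alone controls $v_{c,\be}$ for all $\be\geq\al_1$. If all the endpoints were rational, we could put them in $W$ and finish with Lemma 1. They can be irrational, however, and the next two lemmas allow us to move them inwards.

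\medskip
\noindent\textbf{Lemma 2} {\it Let $v_{\ga,\be}$ be admissible with $\be$ irrational, and let $n\geq1$. If $\phi^nv_{\ga,\be}$ is interior, then $v_{\ga,\al}$ is admissible for all $\al$ near $\be$. If instead $\phi^nv_{\ga,\be}\sim v_{\ga',\be'}$, then there is a M\"obius transformation $h$ with rational coefficients and $h(\be)=\be'$ such that, for all $\al$ near $\be$,
\beq\label{mob}
\phi^nv_{\ga,\al}\sim v_{\ga',h(\al)},
\eeq
and $v_{\ga,\al}$ is admissible if and only if $v_{\ga',h(\al)}$ is.}
\medskip

For fixed $g\neq0$, the value $v_{\ga,\al}(g)$ is an affine function of $\al$ with rational coefficients near the irrational point $\be$. So its sign (positive, negative or zero) is constant there. Applied to $x_j$, $y_j$ for $j\leq n$, this proves the first assertion, and it reduces the last one to (\ref{mob}).

To prove (\ref{mob}), note that $\be'$ is irrational. We may truncate $\ga'$ to a finite sum of powers of $s^{1/m}$, for some $m$, without changing the valuations $v_{\ga',\rho}$ for $\rho$ near $\be'$. Let $P\in k[s^{\pm1},y]$ be the product of $y-\ga''$ over the conjugates $\ga''$ of $\ga'$. The function $\pi(\rho)=v_{\ga',\rho}(P)$ is strictly increasing and piecewise affine with rational coefficients. Define $h$ near $\be$ by
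$$
\pi(h(\al))=v_{\ga,\al}(\si^nP)/v_{\ga,\al}(s_n).
$$
This $h$ is a ratio of affine functions with rational coefficients, and it is not constant because $h(\be)=\be'$ is irrational.

Let $\al$ be irrational and near $\be$, and write $\phi^nv_{\ga,\al}\sim v_{\eta,\delta}$. Replacing $\eta$ by a conjugate over $k((s))$ does not change this valuation on $k(x,y)$, so we may assume that $\ga'$ is a root of $P$ nearest to $\eta$. Then $v_{\eta,\delta}(P)=\pi(\rho)$ with $\rho=\min\{\delta,\nu(\eta-\ga')\}$. Hence $\rho=h(\al)$, which is irrational. This forces $\rho=\delta\leq\nu(\eta-\ga')$, so that $v_{\eta,\delta}=v_{\ga',h(\al)}$. Thus
$$
v_{\ga,\al}(\si^ng)=v_{\ga,\al}(s_n)\,v_{\ga',h(\al)}(g)
$$
for every $g$ and every irrational $\al$ in a fixed neighbourhood of $\be$. By continuity this holds for rational $\al$ as well, which proves Lemma 2.

\medskip
Call $(c,\be)$ an \textit{irrational end} if $I_c$ has more than one point and $\be$ is an irrational endpoint of it. Near such a point, $v_{c,\al}$ is admissible on exactly one side of $\be$.

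\medskip
\noindent\textbf{Lemma 3} {\it For each irrational end $(c,\be)$ there are an irrational end $(c^*,\be^*)$ and integers $p\geq0$, $q\geq1$ with the following property. For rational $\al\in I_c$ near $\be$,
$$
\phi^pv_{c,\al}\sim v_{c^*,\al^*},\qquad \phi^{p+q}v_{c,\al}\sim v_{c^*,\al^{**}},
$$
where $\al^*,\al^{**}\in I_{c^*}$ are rational, tend to $\be^*$ as $\al\to\be$, and satisfy $|\al^{**}-\be^*|\geq|\al^*-\be^*|$.}
\medskip

Let $v=v_{c,\be}$. No iterate of $v$ is interior, by Lemma 2. Suppose that no $\phi^nv$ with $n\geq1$ is special, and write $\phi v\sim v_{\ga',\be'}$. By Lemma 1 and monotonicity, $v_{\ga',\al'}$ is admissible for $\al'$ on both sides of $\be'$. Lemma 2 then gives the same for $v_{c,\al}$ near $\be$, a contradiction. Hence $\phi^nv\sim v_{c',\be'}$ for some $n\geq1$ and some $\be'\in I_{c'}$. By Lemma 2, a M\"obius transformation matches $I_c$ near $\be$ with $I_{c'}$ near $\be'$, so $(c',\be')$ is another irrational end.

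There are finitely many irrational ends, so repeating this step leads, after $p$ iterations of $\phi$, to an end $(c^*,\be^*)$ that recurs after $q$ more. We then have $\phi^qv_{c^*,\al}\sim v_{c^*,h(\al)}$ near $\be^*$, for a M\"obius transformation $h$ with rational coefficients that fixes $\be^*$. It preserves the admissible side, so $h'(\be^*)>0$.

If $h'(\be^*)<1$, take a small open interval $U\ni\be^*$ with $h(U)\subset U$, on which $v_{c^*,\al}$ is non-negative on $x_j$, $y_j$ for $j<q$. For $\al\in U$, the value $v_{c^*,\al}(x_{lq+j})$ is a positive multiple of $v_{c^*,h^l(\al)}(x_j)$, and likewise for $y$. So $v_{c^*,\al}$ is admissible throughout $U$, which is false. If $h'(\be^*)=1$, then $h$ is the identity, since otherwise $\be^*$ would be a double root of a quadratic with rational coefficients. So $h$ is the identity or $h'(\be^*)>1$, and Lemma 3 follows.

\medskip
We can now construct $W$. Start with the finite set $V$ consisting of the $v_Q$ for the irreducible factors $Q$ of $s_1$, the $v_{c,\be}$ for the rational endpoints $\be$ of the $I_c$, and one $v_{c,\rho_c}$ with $\rho_c\in I_c\cap\Q$ for each $I_c$ that contains a rational number.

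For each $v\in V$, the image $\phi v$ is controlled by an admissible divisorial valuation $v'$ such that $\phi^nv'$ is interior or special for some $n\geq 0$. Indeed, either $v'=\phi v$ will do, or Lemma 1 supplies $v'$. Adjoin $v',\ldots,\phi^{n-1}v'$ to $V$, and if $\phi^nv'$ is special, put it in a second set $\Sigma$, written as $v_{c,\rho}$ with $\rho\in I_c\cap\Q$. This produces finite sets $W_1\supset V$ and $\Sigma$ such that $W_1\cup\Sigma$ controls $\phi W_1$.

Next, for each irrational end $(c,\be)$, choose a rational $\al\in I_c$ so close to $\be$ that Lemma 3 applies, that $\al^{**}$ lies between $\al^*$ and $\rho_{c^*}$, and that no $v_{c,\rho}\in\Sigma$ has $\rho$ between $\be$ and $\al$. Adjoin $v_{c,\al},\ldots,\phi^{p+q-1}v_{c,\al}$ to $W_1$, and call the resulting set $W$. All its members are admissible and divisorial. By (\ref{ctrl}), $W$ controls each $\phi^{p+q}v_{c,\al}$. It also controls $\Sigma$, using its members at or near the endpoints of the $I_c$. So (\ref{goal}) holds, and the first part of Theorem 1 is proved.

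\medskip
For (a), take $k=\overline{\Q}$ and run two searches in parallel. One computes the iterates and looks for one that is not a Laurent polynomial. The other enumerates all tuples $(g_i,P_i)$ and tests (\ref{cert}). By what has just been proved, exactly one of them terminates.

For (b), the algebraic entropy is $\log\lambda$, where $\lambda=\lim(\deg\phi^n)^{1/n}$ is the first dynamical degree, a birational invariant. Abboud \cite[Theorem A]{abboud}, extending a result of Favre and Jonsson for the affine plane \cite{fj2}, proved that for a dominant endomorphism of a normal affine surface in characteristic zero, $\lambda$ is an algebraic integer of degree at most two whose conjugates have modulus at most $\lambda$. This applies to $\phi$ on $X$.

For (c), suppose first that $\phi$ is an automorphism of $X$. It permutes the curves on $X$, and only finitely many of these lie outside $T$. So the orbit of a curve in $T$ must return to $T$.

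Conversely, suppose that singularities are confined. Let ${\cal S}$ be the set of all valuations $\phi^nv_Q$ with $n\geq0$ and $Q\in\ring$ irreducible. Remove finitely many curves from $T$, say $e$ of them, to get an open set $U$ that $\phi$ maps isomorphically onto an open set $U'\subset T$. Since $U'$ is affine, it is also a complement of curves. There are again $e$ of them, because the units on $U$ modulo constants form a group of rank $e+2$. By confinement, the set $W$ of members of ${\cal S}$ that are not curves in $T$ is finite. Now $\phi$ is injective on ${\cal S}$, and it maps the curves meeting $U$ onto those meeting $U'$. Each of these two families omits exactly $e+|W|$ members of ${\cal S}$, so $\phi$ is a bijection of ${\cal S}$. The finitely generated normal algebra $B_W$ contains $x,y$ and consists of the functions on which all of ${\cal S}$ is non-negative. Hence $\si B_W=B_W$, which completes the proof of Theorem 1.

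\medskip
We turn to Theorem 2. In case (ii), put $w=(y-g(x))/x^b$. Then
$$
\si x=g(x)+x^bw,\qquad \si w=G(x,w),
$$
so $B=k[x,w]$ satisfies (\ref{inv}). In case (iii), let $B$ be spanned by the monomials $x^iy^j$ with $j\geq0$ and $i+j\zeta\geq0$. For such a monomial, every term $x^{i'}y^{j'}$ of $\si(x^iy^j)=y^iR^j$ has $j'\geq i+j\zeta\geq0$ and $i'+j'\zeta\geq i\zeta+j\zeta^2\geq0$. So (\ref{inv}) holds again. Case (i) will be dealt with in the course of proving the converse, which splits according to the irreducible factors of $R$.

Suppose first that every irreducible factor of $R$ in $\ring$ has the form $y-r$. Then
$$
R=y^MF(y)/x^a,
$$
where $a\neq0$ and $F$ is a non-constant polynomial with $F(0)\neq0$. Assume the Laurent property. Let $r$ be a root of $F$ of multiplicity $m$, and put $v=v_{y-r}$. Then $v(x_3)=mM$, so $M\geq0$, and $a\geq1$ because $R$ is not a polynomial. If $M^2\geq4a$, then (iii) holds with $\zeta=M/2$.

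If $M^2<4a$, the sequence defined by $q_1=0$, $q_2=1$, $q_{j+1}=Mq_j-aq_{j-1}$ oscillates, so there is a first $n\geq3$ with $q_n\leq0$. By induction,
$$
x_j=x_1^{-aq_{j-1}}\,x_2^{q_j}\,U_j(x_1,x_2),\qquad 2\leq j\leq n,
$$
where $U_j$ is regular at $(r,0)$ and equals a non-zero constant on $x_2=0$. Since $v(x_n)=mq_n$, we must have $q_n=0$. Setting $y=r+\epsilon$ then gives
$$
x_n=r'+\epsilon\,(C_1+C_2\,x^{-a})+O(\epsilon^2)
$$
for constants $r'\neq0$, $C_1\neq0$ and $C_2$. Thus $v(x_n-r')=1$, and
\beq\label{mult}
v(x_{n+1})=m'-a\,m\,q_{n-1},
\eeq
where $m'\geq0$ is the multiplicity of $r'$ as a root of $F$. Taking $m$ maximal shows that $a=1$, and so $M\in\{0,1\}$. Then $n=M+3$, $q_{n-1}=1$ and $r'=F(0)^{M+1}/r$. Now (\ref{mult}) gives $m'\geq m$ for every root. As $r\mapsto r'$ is an involution, $m'=m$, which is (i).

Conversely, if (i) holds, the same calculation shows that $v(x_j)\geq0$ for $j<n$ and $v(x_n)=v(x_{n+1})=0$. Suppose that $x_j\in\ring$ for all $j<l$. Then $x_l$ is a Laurent polynomial in $x_1,x_2$, so its poles in $T$ can only lie on the lines $y=r$. If $l\geq n$, it is also a Laurent polynomial in $x_n,x_{n+1}$. So $v(x_l)\geq0$ in every case, and $x_l\in\ring$. The value of $x_{n+1}$ on $y=r$ is a non-zero multiple of $x\,(C_1+C_2/x)^m$, with $C_2=0$ if $m>1$. This is not constant, so the singularity is confined.

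Now suppose that $R$ has an irreducible factor $Q$ on whose zero set $y$ is not constant, and assume the Laurent property. The valuation $\phi v_Q$ is positive on $y$ and vanishes on all non-zero polynomials in $x$, so $\phi v_Q\sim\ord_y$. Therefore
\beq\label{ordy}
\ord_y\,x_n\geq0\quad\mbox{for all } n\geq0.
\eeq
In particular $R\in k[x^{\pm1},y]$, and $R$ has a pole on $x=0$ because it is not a polynomial. If $R(x,0)$ were not constant, we would have $\phi\,\ord_y=\ord_x$ and $\ord_y\,x_3=\ord_xR<0$. So we can write
$$
R=g(y)+y^bS(x,y),
$$
with $g$ a polynomial, $b\geq1$, $S\in k[x^{\pm1},y]$ and $S(x,0)$ not constant.

Put $w=(y-g(x))/x^b$, so that $\si w=S$. Then $u=\phi\,\ord_y$ is the order of vanishing along $x=0$ in the coordinates $(x,w)$. If $g(0)\neq0$, then $u(y)=0$, while $u(R)\geq0$ by (\ref{ordy}). Hence $u(S)\geq0$. As $S\in k[x^{\pm1},w]$, it is a polynomial in $x$ and $w$, which is (ii).

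If $g(0)=0$, then $R$ vanishes on $y=0$. Suppose that $R$ has positive coefficients, or has no monomial independent of $x$. Then the orders $a_n=\ord_y\,x_n$ satisfy
\beq\label{trop}
a_{n+1}=\min\,(i\,a_{n-1}+j\,a_n),\qquad a_0=0,\quad a_1=1,
\eeq
with the minimum taken over the monomials $x^iy^j$ of $R$. In the first case this is because leading terms cannot cancel. In the second case, the leading part of $R$ for any monomial valuation is algebraically independent of $y$, so every $\phi^n\ord_y$ is a monomial valuation.

Some monomial of $R$ has $i<0$. So (\ref{ordy}) and (\ref{trop}) force $a_n>0$ for all $n\geq1$, and they bound the ratios $\zeta_n=a_{n+1}/a_n$ away from zero. These ratios satisfy $\zeta_1=\min j$ and $\zeta_{n+1}=\min(j+i/\zeta_n)$. If $\zeta_{n+1}\geq\zeta_n$ for some $n$, then (iii) holds with $\zeta=\zeta_n$ for the first such $n$. Otherwise the $\zeta_n$ decrease to a positive limit, and (iii) holds with this limit.

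Finally, $\phi$ is birational exactly when $R$ has degree one in $x$. The Laurent property has been shown to make $R$ a polynomial in $y$ with a pole on $x=0$, so $R=f(y)/x+g(y)$ with polynomials $f\neq0$ and $g$. If $g=0$, we have found that either (i) holds or $y^2$ divides $f$, which is (\ref{new}).

If $g\neq0$, then (\ref{ordy}) applies, and $f(0)=0$ because $R(x,0)$ is constant. When $g(0)\neq0$, regularity of $x_3=f(R)/y+g(R)$ on $y=0$ gives $f(g(0))=0$. When $g(0)=0$ and $f'(0)\neq0$, the value of $x_3$ on $y=0$ is $f'(0)(f'(0)/x+g'(0))$. This is not constant, so $x_4=f(x_3)/x_2+g(x_3)$ has a pole there, contrary to (\ref{ordy}). In all cases $y(y-g(0))$ divides $f$, which gives (\ref{new}). Conversely, (\ref{new}) is of type (ii), with $b=1$ and $w=(y-g(0))/x$.

It remains to see that (\ref{new}) does not have confined singularities. For $g\neq0$ the inverse map has the non-monomial denominator $x_{n+1}-g(x_n)$, so Theorem 1(c) rules out confinement. For $g=0$ we have $M\geq2$, so $q_j>0$ for all $j\geq2$ and a zero never disappears, as was observed in \cite{hone}. Theorem 2 is proved. The argument also shows that, for $a\geq2$ and non-constant $F$ with $F(0)\neq0$, the recurrence $x_{n+1}x_{n-1}^a=x_n^MF(x_n)$ has the Laurent property if and only if $M^2\geq4a$.

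\medskip
These results clarify how the Laurent property is related to the usual tests for integrability. The entropies $\log((d+\sqrt{d^2-4})/2)$ found in \cite{hone} are quadratic for a structural reason. By the bound on conjugates in Abboud's theorem, a map of the plane with the Laurent property has entropy either zero or at least $\frac12\log2$. Singularity confinement is far less restrictive. Automorphisms of projective rational surfaces, the geometric form of confinement, can have dynamical degrees of arbitrarily large algebraic degree \cite{bk,mcm}. Whenever that degree exceeds two, Theorem 1(b) shows that no birational change of coordinates in the plane can give the map the Laurent property.

Theorem 1 is special to two dimensions. Consider the map
$$
\phi(x,y,z)=\left(\frac{(1+x)^2x^6y^3}{z^2},\ \frac{(1+x)\,y^6z^3}{x^2},\ \frac{(1+x)\,x^3z^6}{y^2}\right).
$$
It sends the vector ${\bf a}=(v(x),v(y),v(z))^T$ to $\Lambda{\bf a}+v(1+x)\,(2,1,1)^T$, where
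$$
\Lambda=\left(\begin{array}{rrr}6&3&-2\\-2&6&3\\3&-2&6\end{array}\right).
$$
The matrix $\Lambda/7$ is a rotation about $(1,1,1)$. Its angle satisfies $2\cos\theta=11/7$, which is not an algebraic integer, so it has infinite order. The convex cone $a_1+a_2+a_3\geq\sqrt2\,|{\bf a}|$ lies in the non-negative orthant, contains $(2,1,1)$, and is preserved by $\Lambda$. So for any divisor in the torus the vector ${\bf a}$ starts at zero and stays in this cone, and $\phi$ has the Laurent property.

Let $v_{\bf a}$ denote the monomial valuation with weights ${\bf a}$. Along $1+x=0$, the leading terms of the components of $\phi$ are monomials in $1+x,y,z$ whose exponent matrix has determinant $91$. Hence $\phi$ is dominant and $\phi v_{1+x}=v_{(2,1,1)}$. Similarly $\phi v_{\bf a}=v_{\Lambda{\bf a}}$ on the non-negative orthant. Suppose that a finitely generated algebra $B$ of Laurent polynomials contained $x,y,z$ and satisfied $\si B\subset B$. The weights ${\bf a}$ with $v_{\bf a}\geq0$ on $B$ would form a polyhedral cone in the orthant, containing $(2,1,1)$ and mapped into itself by $\Lambda$. Its section by the plane $a_1+a_2+a_3=4$ would be a polygon, not reduced to the centre, which is mapped into itself by a rotation of infinite order. This is impossible.

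Three problems suggest themselves. The first is to bound, in terms of $\deg\phi$, the number of iterates needed to decide the Laurent property, since the procedure above comes with no such bound. The second is to describe in closed form the non-invertible recurrences left open by Theorem 2. The third is to determine when the polynomials in (\ref{cert}) can be chosen with integer coefficients, which would give an arithmetic version of Theorem 1.

\medskip
\noindent{\bf Acknowledgements.} Family (i) is due to Speyer \cite{musiker} and Hone \cite{hone}, and the induction used for it is the standard one from \cite{fz,hhkq}. The study of surface maps through their action on valuations follows Favre and Jonsson \cite{fj,fj2}. Lemma 1 is modelled on the no wandering domains theorems of Benedetto \cite{ben}, Trucco \cite{tru} and Birkett \cite{bir}. Those theorems concern maps of a line or skew products, and they are not used here. The argument for Theorem 1(c) is in the spirit of Cantat and de Cornulier \cite{cc}.

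\end{document}
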